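\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\m{M_*}
\def\mpl{M_{\rm Pl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\vspace*{1.5cm}
\centerline{\Large \bf A weakly-coupled metastable graviton without ghosts}
\vskip 2cm

\begin{abstract}

The metastable graviton of the DGP model has a vDVZ discontinuity and becomes
strongly coupled at the scale $(m_c^2\mpl)^{1/3}$. Gabadadze's constrained
perturbation theory removes these features from the propagator. However, it is
formulated at the linear level, and its amplitude has a negative absorptive
part. I construct a local nonlinear model that reaches the same goals without
ghosts. The bulk is described by five-dimensional Einstein gravity. The brane
carries a preferred foliation, and the lapse seen by matter is allowed to
differ from the lapse induced by the bulk. The exchange amplitude is found in
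closed form. It interpolates between four- and five-dimensional General
Relativity, its spectral density is positive, and so is the energy of the
linear perturbations. At generic momenta of order $E$, diagrams of every order
are controlled by $E/\m$, where $\m$ is the bulk Planck mass. For $m_c$ of the
order of the Hubble parameter this raises the strong scale from $10^{-13}$~eV
to about $10$~MeV, which is the cutoff of the bulk itself.

\end{abstract}

\end{titlepage}

\section{Introduction}

Whether gravity can change its form at the horizon scale and still be
calculable in a laboratory is a basic question for any modification of General
Relativity (GR) at large distances. The DGP model \cite{DGP} is the standard
setting for this question. Its graviton is a four-dimensional resonance that
decays into a flat infinite fifth dimension, so that the 4D laws give way to 5D
GR at momenta below $m_c\sim 10^{-33}$~eV.

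Two difficulties come with the helicity-0 polarization of this graviton. It
couples to matter with gravitational strength, which is the van
Dam--Veltman--Zakharov (vDVZ) discontinuity \cite{vDVZ}. It also interacts
strongly at
\begin{equation}
\Lambda_3=(m_c^2\mpl)^{1/3}\sim 10^{-13}~{\rm eV}\,,
\end{equation}
twenty orders of magnitude below the bulk Planck mass $\m$ \cite{LPR,Rubakov}.
Classical nonlinearities restore GR near massive bodies \cite{Vainshtein,DDGV},
but control of the quantum corrections in that regime requires assumptions
about the ultraviolet completion \cite{NR}.

Gabadadze \cite{G} proposed to remove both difficulties by changing the
boundary conditions of the linearized theory. His propagator is regular as
$m_c\to0$, and it interpolates between those of 4D and 5D GR. The nonlinear
interactions were left as an open problem. The prescription was generalized in
\cite{MS}; other ways to soften the scalar mode were studied in
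\cite{PR,Smolyakov}. All these constructions preserve 4D Lorentz invariance.
With this symmetry, a ghost-free resonance graviton cannot avoid the
discontinuity \cite{DGP2}. On these grounds Dvali \cite{Dvali} argued that
strong coupling is necessary in any viable theory of this type.

For a graviton with a hard mass, Rubakov \cite{RubakovLV} and Dubovsky
\cite{Dubovsky} showed that breaking Lorentz invariance removes the
discontinuity and raises the strong scale to the geometric mean of the mass and
$\mpl$. Blas and Sibiryakov \cite{BS} raised it almost to $\mpl$ with the help
of a dynamical foliation and vector fields. A different mechanism, based on a
massive graviton in an anti-de Sitter bulk, was proposed in \cite{GOP}. Closest
to the present subject is the Lorentz-violating warped model of Gorbunov and
Sibiryakov \cite{GS}, whose graviton is metastable, ghost-free and has no
discontinuity. There, however, the static force at large distances either turns
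into repulsion or stays four-dimensional. To my knowledge, no ghost-free weakly
coupled model has been found with the crossover from 4D GR to 5D GR sought in
\cite{G}.

In this work I give such a model. It has a local nonlinear action, which
differs from that of DGP only on the brane. Its exchange amplitude between
conserved sources, Eq.~(\ref{amp}) below, behaves as
\begin{equation}
{\cal A}\simeq\frac{T_{\mu\nu}^2-\frac12T^2}{p^2}\quad(p\gg m_c)\,,\qquad
{\cal A}\simeq\frac{T_{\mu\nu}^2-\frac13T^2}{m_c\,p}\quad(p\ll m_c)\,,
\label{limits}
\end{equation}
and has a positive spectral density. A diagram with $N$ canonically normalized
external lines and $L$ loops, with generic momenta of order $E$, obeys
\begin{equation}
|\Gamma_{N,L}|\;\lesssim\;E^{4-N}\left(\frac{E}{\m}\right)^{N-2+2L},
\qquad m_c\le E\le\m\,.
\label{bound}
\end{equation}
The scale $\m$ cannot be exceeded, since the scattering of bulk gravitons
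becomes strong there. The price of these results is a preferred frame on the
brane.

In section 2 I explain why this price has to be paid. In section 3 I define the
model, solve its linearized equations and prove the absence of ghosts and
tachyons. The bound (\ref{bound}) and the classical weak-field expansion are
the subject of section 4.

\section{Why is a preferred frame needed?}

In short, because a Lorentz-invariant cancellation of the scalar force requires
states of negative norm. To see this we first fix the notation. The signature
is mostly plus. A mode has frequency $\omega$ and spatial momentum of magnitude
$k$, and
\begin{equation}
p=\sqrt{k^2-\omega^2}\,,\qquad z\equiv\frac{k^2}{p^2}\,,\qquad
P_{\mu\nu}\equiv\eta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\,.
\end{equation}
The physical sheet is ${\rm Re}\,p>0$. For Euclidean momenta $0<z\le1$. We
write $T=T^\mu_\mu$ and $T^2_{1/3}=T_{\mu\nu}^2-\frac13T^2$. In products of
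Fourier amplitudes one factor is understood to be complex conjugated. The
amplitude ${\cal A}$ is $2\mpl^2$ times the on-shell Lagrangian of the source.

The amplitude of Ref.~\cite{G} is
\begin{equation}
{\cal A}_{\rm c}=\frac{1}{p^2+m_cp}\left(T_{\mu\nu}^2-\frac{T^2}{2}\,
\frac{p+2m_c}{p+3m_c}\right)
=\frac{T^2_{1/3}}{p^2+m_cp}-\frac{T^2}{6(p+m_c)(p+3m_c)}\,.
\end{equation}
The sign of the last term was noticed in \cite{G}, where it was argued that
this way of splitting the amplitude has no physical meaning. One can, however,
test the amplitude without splitting it. The source
$T_{\mu\nu}=\frac13P_{\mu\nu}T$ is conserved and has $T^2_{1/3}=0$. On the
upper side of the cut, where $p=-i\sqrt{t}$ with $t=\omega^2-k^2>0$, the whole
amplitude for this source has
\begin{equation}
{\rm Im}\,{\cal A}_{\rm c}=-\frac23\,
\frac{m_c\sqrt t\;|T|^2}{(t+m_c^2)(t+9m_c^2)}<0\,.
\end{equation}
The imaginary part is proportional to the probability of emission by the
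source, and must be nonnegative. Thus, the absence of poles on the physical
sheet is not enough for unitarity.

This is an instance of a known general obstruction \cite{vDVZ,DGP2,Dvali}. In a
unitary Lorentz-invariant theory with no massless helicity-2 state one has, up
to contact terms, ${\cal A}=F_2T^2_{1/3}+F_0T^2$. The functions $F_2$ and $F_0$
have positive spectral representations, and hence are nonnegative for $p^2>0$.
A static mass creates a Newtonian potential $\Phi\propto\frac23F_2+F_0$ and a
spatial potential $\psi\propto\frac13F_2-F_0$. Therefore $\psi/\Phi\le1/2$,
while GR requires $\psi/\Phi=1$.

It remains to decide where Lorentz invariance should be broken. As emphasized
in \cite{G}, the trouble in the DGP model comes from the Gauss equation. It
forces the linearized Ricci scalar of the induced metric to vanish, whereas in
GR this scalar is fixed by $T$. We will keep the Gauss equation, and with it
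the whole bulk theory. What we will give up is the equality of the induced
metric and the metric seen by matter. It is enough to relax this equality for
one component, the lapse.

\section{Relaxed matching of the metrics}

Let $G_{AB}$ be the metric of the bulk $y\ge0$, and $\bar g_{\mu\nu}$ the
metric it induces at $y=0$. The brane has its own metric $g_{\mu\nu}$ and a
dynamical foliation, defined by the level sets of a scalar, the khronon
\cite{Horava,BPS}. We denote by $u_\mu$ the future-directed unit normal to the
leaves with respect to $g$, and by $D_i$ the covariant derivative along them.
Also, $a_\mu=u^\nu\nabla_\nu u_\mu$ and $K=\nabla_\mu u^\mu$. The two metrics
are related by a disformal transformation \cite{Bekenstein},
\begin{equation}
\bar g_{\mu\nu}=g_{\mu\nu}+\left(1-e^{-2n}\right)u_\mu u_\nu\,,
\label{match}
\end{equation}
where $n$ is a scalar on the brane. In coordinates adapted to the foliation
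they have the same spatial metric and shift, and $e^n$ is the ratio of their
lapses. We need one more brane scalar $\chi$, and the combination
$X\equiv n-u^\mu\partial_\mu\chi$. The action is
\begin{eqnarray}
S&=&\m^3\int_{y>0}d^5x\sqrt{-G}\,{\cal R}_5+S_{\rm GH}+S_M[g]
+\frac{\mpl^2}{2}\int d^4x\sqrt{-g}\,\Big\{R+\alpha\left(a_\mu a^\mu-K^2\right)
\nonumber\\
&&+\;\mu^2\left[X^2-(D_i\chi)^2\right]
+\epsilon\left[(D_iX)^2-(D_iD^i\chi)^2\right]\Big\}\,.
\label{action}
\end{eqnarray}
Here $S_{\rm GH}$ is the Gibbons--Hawking term, and matter couples to $g$ only.
We call the term with $\alpha$ the khronon term, and the second line the $\chi$
term. The parameters are
\begin{equation}
m_c=\frac{2\m^3}{\mpl^2}\,,\qquad \mu\sim m_c\,,\qquad
\epsilon=\frac{m_c}{\m}=\frac{2\m^2}{\mpl^2}\,,\qquad \epsilon\le\alpha\le1\,.
\label{param}
\end{equation}
The action is generally covariant. In adapted coordinates the new terms contain
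no time derivatives of the lapses or of the shift, and only first time
derivatives of the spatial metric and of $\chi$. For $\alpha=0$, with $n$ and
$\chi$ frozen to zero, it is the DGP action. The use of a khronon to keep the
extra fields weakly coupled follows \cite{BS}. The new ingredients are the
matching condition (\ref{match}) and the $\chi$ term.

Flat space, with $n=\chi=0$ and the khronon equal to the time coordinate, is a
solution. We denote the perturbations of $G_{AB}$, $g_{\mu\nu}$,
$\bar g_{\mu\nu}$ and the khronon by $H_{AB}$, $h_{\mu\nu}$,
$\bar h_{\mu\nu}$ and $\theta$. To linear order
\begin{equation}
\bar h_{\mu\nu}=h_{\mu\nu}+2n\,\delta^0_\mu\delta^0_\nu\,.
\label{linmatch}
\end{equation}
Quadratic Lagrangians on the brane will be written as $\frac12\mpl^2\,\ell$. We
now compute the contributions to $\ell$ one by one.

We begin with the 4D Einstein term. Up to a gauge transformation,
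$h_{\mu\nu}=h^{TT}_{\mu\nu}+P_{\mu\nu}\zeta$, where $h^{TT}$ is transverse and
traceless in the 4D sense. In these variables the linearized Ricci scalar is
$3p^2\zeta$, and
\begin{equation}
\ell_4=-\tfrac14p^2(h^{TT})^2+\tfrac32p^2\zeta^2\,.
\label{l4}
\end{equation}
The helicity-0 sector is also described by the gauge-invariant potentials of
$ds^2=-(1+2\Phi)dt^2+(1-2\psi)d{\bf x}^2$. For them the Ricci scalar is
$2k^2\Phi-4k^2\psi-6\ddot\psi$, and $\ell_4=-6\dot\psi^2+2k^2\psi^2-4k^2\Phi\psi$.
It is convenient to use
\begin{equation}
Y\equiv2\psi\,,\qquad \nu\equiv\Phi-2\psi-\frac{3\ddot\psi}{k^2}\,.
\end{equation}
Then the Ricci scalar is $2k^2\nu$ and $\ell_4=-\frac32p^2Y^2-2k^2\nu Y$.
Comparison with (\ref{l4}) gives, in this sector,
\begin{equation}
\zeta=\tfrac23z\,\nu\,,\qquad \tfrac14(h^{TT})^2=\tfrac32(Y+\zeta)^2\,.
\label{dict}
\end{equation}
The same relations hold for the induced metric. By (\ref{linmatch}), it has the
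same $Y$, while $\bar\nu=\nu-n$.

Next we turn to the bulk, for which we use the boundary action of Luty, Porrati
and Rattazzi \cite{LPR}. Add the gauge-fixing term $-\frac12\m^3F_AF^A$, with
$F_A=\partial^BH_{AB}-\frac12\partial_AH$, and leave all boundary values of
$H_{AB}$ free. The field splits into $e^{-py}H_{AB}(y=0)$ and a part $H^D$ that
vanishes on the brane. The two parts do not mix. The propagator of $H^D$ is a
constant tensor times
\begin{equation}
\frac{e^{-p|y-y'|}-e^{-p(y+y')}}{\m^3\,p}\,.
\label{dirichlet}
\end{equation}
The action of the boundary values is given by Eqs.~(3.15) and (3.16) of
\cite{LPR}. In our normalization it reads
\begin{equation}
\ell_5=-m_cp\left[\tfrac14\hat h_{\mu\nu}^2-\tfrac18\hat h^2
-\tfrac14\hat h\,H_{55}+\tfrac18H_{55}^2\right],\qquad
\hat h_{\mu\nu}\equiv\bar h_{\mu\nu}
+\frac{\partial_\mu H_{\nu5}+\partial_\nu H_{\mu5}}{p}\,.
\label{l5}
\end{equation}
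The remaining gauge freedom is that of 4D reparametrizations, and we fix it by
$\partial^\mu h_{\mu\nu}=0$. Let us decompose
\begin{equation}
\hat h_{\mu\nu}=\bar h^{TT}_{\mu\nu}+P_{\mu\nu}\bar\zeta
+\frac{\partial_\mu W_\nu+\partial_\nu W_\mu}{p}-2\pi\,\frac{p_\mu p_\nu}{p^2}\,,
\qquad U\equiv\pi+\tfrac12H_{55}-\tfrac32\bar\zeta\,,
\label{decomp}
\end{equation}
with transverse $W_\mu$. The variable $\pi$ is $p$ times the bending of the
brane. Since $\hat h=3\bar\zeta-2\pi$ and
$\hat h_{\mu\nu}^2=(\bar h^{TT})^2+3\bar\zeta^2+2W^2+4\pi^2$, we obtain
\begin{equation}
\ell_5=-m_cp\left[\tfrac14(\bar h^{TT})^2+\tfrac12W^2+\tfrac12U^2
+3\pi\bar\zeta-\tfrac32\bar\zeta^2\right].
\end{equation}
The fields $W$ and $U$ decouple. By (\ref{dict}), what is left in the
helicity-0 sector is $-\frac32m_cpY^2-2m_cpz(\pi+Y)\bar\nu$.

The new terms contribute only to helicity 0. Write the linearized $K$ as
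$k^2\sigma=K_0+k^2\theta$, where $K_0$ is its value for the slices of constant
time. In the Newtonian gauge $K_0=-3\dot\psi$, and therefore
$a_i=\partial_i(\Phi-\dot\theta)=\partial_i(\nu+Y-\dot\sigma)$. The two parts
of the $\chi$ term combine with the coefficient $\beta k^2$, where
\begin{equation}
\beta\equiv\epsilon+\frac{\mu^2}{k^2}\,.
\end{equation}
Collecting everything, we find the helicity-0 Lagrangian
\begin{eqnarray}
\ell_0&=&-\tfrac32(p^2+m_cp)Y^2-2k^2\nu Y-2m_cpz(\pi+Y)(\nu-n)\nonumber\\
&&+\,\beta k^2\left[(n-\dot\chi)^2-k^2\chi^2\right]
+\alpha k^2\left[(\nu+Y-\dot\sigma)^2-k^2\sigma^2\right].
\label{l0}
\end{eqnarray}
For helicities $\pm2$ and $\pm1$ we have $-\frac14(p^2+m_cp)(h^{TT})^2$, as in
the DGP model.

The mechanism can be read off from (\ref{l0}). In the DGP model $n=0$, and the
multiplier $\pi$ sets $\nu=0$. The equation for $\nu$ then gives, away from
sources, $\pi=-(1+p/m_c)Y$. This large bending is the origin of the strong
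coupling. In our case the multiplier only sets $n=\nu$, and leaves the
curvature of $g$ free. The bending is determined by the equation for $n$, which
contains no large factor.

To make this precise, introduce
\begin{equation}
\tilde\chi=\chi-\frac{\dot n}{p^2}\,,\qquad
\tilde\sigma=\sigma-\frac{\dot\nu+\dot Y}{p^2}\,,\qquad
\Pi=\pi+Y+\frac{\beta k^2}{m_cp}\left(\nu-\frac{\bar\nu}{2}\right).
\label{shifts}
\end{equation}
The first two shifts turn the brackets in the second line of (\ref{l0}) into
$zn^2-p^2\tilde\chi^2$ and $z(\nu+Y)^2-p^2\tilde\sigma^2$. Substituting
$n=\nu-\bar\nu$ and using the third shift, we get exactly
\begin{equation}
\ell_0=-v^\dagger Qv-2m_cpz\,\Pi\,\bar\nu-\beta k^2p^2\tilde\chi^2
-\alpha k^2p^2\tilde\sigma^2\,,
\label{diag}
\end{equation}
where $v=(\nu,Y)$ and
\begin{equation}
v^\dagger Qv=\tfrac32(p^2+m_cp)Y^2+2k^2\nu Y
-k^2z\left[\beta\nu^2+\alpha(\nu+Y)^2\right].
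\label{Q}
\end{equation}
The determinant of $Q$ is $-k^4\Delta$, with
\begin{equation}
\Delta=1+\tfrac32(\alpha+\beta)\left(1+\frac{m_c}{p}\right)-2\alpha z
-\alpha\beta z^2\,,
\label{Delta}
\end{equation}
and its inverse is
\begin{equation}
Q^{-1}=\frac{1}{k^2\Delta}
\begin{pmatrix}
\alpha z-\dfrac{3}{2z}\left(1+\dfrac{m_c}{p}\right) & 1-\alpha z\\[3mm]
1-\alpha z & (\alpha+\beta)z
\end{pmatrix}.
\label{Qinv}
\end{equation}
For Euclidean momenta $z\le1$, and so
\begin{equation}
\Delta\ge1-\frac{\alpha}{2}+\left(\frac32-\alpha\right)\beta\ge\frac{1+\beta}{2}\,.
\label{Dbound}
\end{equation}

We can now compute the amplitude. Let $\rho=T^{00}$. The helicity-0 part of the
coupling $\frac12h_{\mu\nu}T^{\mu\nu}$ is $-\Phi\rho-\psi(T+\rho)$, which
equals
\begin{equation}
-\nu\rho-YJ\,,\qquad J\equiv\frac T2+\frac{3\rho}{2z}\,.
\end{equation}
For a conserved source the helicity-0 part of $T^2_{1/3}$ is $\frac23J^2$. The
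rest is $(T_{ij}^{\perp})^2-2(T_{0i}^{\perp})^2/z$, where $\perp$ denotes the
helicity-2 and helicity-1 projections. Hence,
\begin{equation}
{\cal A}=\frac{T^2_{1/3}-\frac23J^2}{p^2+m_cp}
+\frac{(\alpha+\beta)zJ^2+2(1-\alpha z)\rho J
+\left[\alpha z-\frac{3}{2z}\left(1+\frac{m_c}{p}\right)\right]\rho^2}{k^2\Delta}\,.
\label{amp}
\end{equation}

Let us check the limits (\ref{limits}), keeping $z$ fixed. For
$m_c\ll p\le\m$ we have $\beta=O(m_c/p)$ and $\Delta=1+O(\alpha+m_c/p)$. To
leading order the terms with $\rho$ and $J$ add up to
\begin{equation}
-\frac{2}{3p^2}\left(J-\frac{3\rho}{2z}\right)^2=-\frac{T^2}{6p^2}\,.
\end{equation}
This gives the amplitude of 4D GR, with relative corrections
$O(\alpha+m_c/p)$. For $\alpha=\epsilon$ the corrections are $O(m_c/p)$, as
small as in \cite{G}. There is no vDVZ discontinuity. For $p\ll m_c$ we have
$\beta\gg1$ and $\Delta\simeq3\beta m_c/2p$. The last term of (\ref{amp})
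becomes $2J^2/3m_cp$, and we get the amplitude of 5D GR with relative
corrections $O(p/m_c)$. For a static mass, (\ref{Qinv}) gives
\begin{equation}
\frac{\psi}{\Phi}=\frac{1+\beta}{1+2\beta-3m_c/k}\,,
\end{equation}
which tends to $1$ at short distances and to $1/2$ at large ones.

It remains to show that no ghost has been introduced. The first term of
(\ref{amp}) is the helicity $\pm2,\pm1$ part of the DGP amplitude. It has no
poles on the physical sheet. On the cut $z<0$, so its numerator is nonnegative
and its imaginary part has the correct sign. For the second term, fix $k>0$ and
regard $Q$ as a function of $s=\omega^2$. When ${\rm Im}\,s>0$,
\begin{equation}
{\rm Im}\,p^2<0\,,\qquad{\rm Im}\,p<0\,,\qquad{\rm Im}\,z>0\,.
\end{equation}
By (\ref{Q}), ${\rm Im}(v^\dagger Qv)<0$ for every complex $v\ne0$. Therefore
$Q$ is invertible, and setting $j=Qv$ we find
\begin{equation}
{\rm Im}\,(j^\dagger Q^{-1}j)=-{\rm Im}\,(v^\dagger Qv)>0\,.
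\end{equation}
Thus there are no complex poles. By (\ref{Dbound}) there are no singularities
at $s\le0$ either, so there are no tachyons or gradient instabilities. The
Herglotz representation of a function that is analytic with positive imaginary
part in the upper half-plane now gives, for any fixed $j$,
\begin{equation}
j^\dagger Q^{-1}j=c_0+c_1s+\int_0^\infty d\varrho_j(s')
\left(\frac{1}{s'-s}-\frac{s'}{1+s'^2}\right),\qquad d\varrho_j\ge0\,.
\end{equation}
The polynomial is an instantaneous interaction, of the kind also present in the
helicity-0 amplitude of GR. At a real frequency we take $j=(\rho,J)$, and
conclude that the absorptive part of ${\cal A}$ is nonnegative for every
conserved source.

The spectrum is easy to describe. In the interval $0<s<k^2$ the variable $z$
runs from $1$ to infinity, and $m_c/p=m_c\sqrt z/k$. The function
$\Delta/\sqrt z$ decreases strictly from a positive value to $-\infty$, so it
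has exactly one zero. This is a stable subluminal scalar of positive norm,
bound to the brane. Everything else belongs to the continuum $s\ge k^2$. The
total spectral weight in the $J^2$ channel follows from the limit
$s\to-\infty$. It is $(\alpha+\beta)/[1+\frac32(\alpha+\beta)]$, to be compared
with $2/3$ in the DGP model. For small $\alpha$ this factor suppresses the
scalar polarization at sub-horizon distances, as the form-factor of \cite{G}
does.

One can also check positivity directly, without reference to the sources. The
pair $(\pi,\bar\nu)$ in (\ref{l0}) is auxiliary, and eliminating it sets
$\nu=n$. The nonlocal term $-\frac32m_cpY^2$ is the on-shell value of
$\frac32m_c\int_0^\infty dy\,[\dot\Psi^2-k^2\Psi^2-(\partial_y\Psi)^2]$ for a
field with $\Psi(0)=Y$. After this replacement the Lagrangian is local in time.
The equation for $n$ is the constraint
\begin{equation}
Y+\beta(\dot\chi-n)+\alpha(\dot\sigma-n-Y)=0\,.
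\end{equation}
Using it in the energy $\sum\dot q\,\partial\ell_0/\partial\dot q-\ell_0$, we
obtain
\begin{eqnarray}
{\cal E}&=&\tfrac32\dot Y^2+\left(\tfrac32-\alpha\right)k^2Y^2
+\beta k^2\left[(\dot\chi-n)^2+k^2\chi^2\right]
+\alpha k^2\left[(\dot\sigma-n)^2+k^2\sigma^2\right]\nonumber\\
&&+\,\tfrac32m_c\int_0^\infty dy
\left[\dot\Psi^2+k^2\Psi^2+(\partial_y\Psi)^2\right].
\end{eqnarray}
This is a sum of squares with positive coefficients, for every $k>0$.

\section{Nonlinear diagrams}

A regular amplitude between conserved sources does not by itself imply weak
coupling. Nonlinear diagrams involve all components of the propagator,
including the bending of the brane. Since (\ref{diag}) is exact, we have all
these components at our disposal.

We determine the strong scale in the usual way \cite{AGS,LPR}, from the size of
diagrams at generic off-shell momenta. Fix $\kappa>0$, and let every line carry
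a Euclidean momentum with
\begin{equation}
\kappa E\le k\le p\le E\,,\qquad m_c\le E\le\m\,.
\label{window}
\end{equation}
For loops this means that we estimate the contribution of the region
(\ref{window}) to the integral. The constants implied by $\lesssim$ depend on
$\kappa$, on $\mu/m_c$ and on the graph. They do not depend on $E$, $\alpha$ or
$m_c/\mpl$.

First we have to deal with the nonlinearity of the matching condition. Let
${\cal N}_{\mu\nu}$ be the part of $(1-e^{-2n})u_\mu u_\nu$ that is of second
and higher order in the perturbations. Each of its terms contains a factor of
$n$. We shift the bulk field,
\begin{equation}
H_{\mu\nu}=H'_{\mu\nu}+e^{-py}{\cal N}_{\mu\nu}\,,\qquad H_{A5}=H'_{A5}\,.
\label{Hprime}
\end{equation}
Then $H'$ obeys the linear condition (\ref{linmatch}) exactly, and its
propagator is the one found above. The shift only produces additional vertices.

To each of the four terms of the gravitational action we assign a weight,
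\begin{equation}
w_4=\mpl^2E^2\,,\quad w_5=\m^3E\,,\quad w_\chi=\mpl^2(\mu^2+\epsilon E^2)\,,
\quad w_\theta=\alpha\mpl^2E^2\,.
\end{equation}
Because of (\ref{param}) and (\ref{window}), the weights are ordered as
\begin{equation}
\m^2E^2\lesssim w_\chi\lesssim w_5\lesssim w_4\,,\qquad
\m^2E^2\lesssim w_\theta\le w_4\,.
\label{order}
\end{equation}
The quadratic action splits into four groups of dimensionless variables that do
not mix with each other:
\begin{center}
\begin{tabular}{llc}
type & variables & propagator\\ \hline
$4$ & $\nu$, $Y$, and helicities $\pm2,\pm1$ of $h^{TT}$ & $\lesssim1/w_4$\\
$5$ & $\Pi$, $\bar\nu$, $W$, $U$, $H^D$ & $\lesssim1/w_5$\\
$\chi$ & $p\tilde\chi$ & $\lesssim1/w_\chi$\\
$\theta$ & $p\tilde\sigma$ & $\lesssim1/w_\theta$
\end{tabular}
\end{center}
The first line follows from (\ref{Qinv}) and (\ref{Dbound}), and the others
from (\ref{dirichlet}), (\ref{diag}) and the expression for $\ell_5$.

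The original fields are linear combinations of these variables. The only
coefficient that could be large is the one in the definition of $\Pi$, and it
obeys
\begin{equation}
\frac{\beta k^2}{m_cp}\le\frac{\mu^2}{m_cp}+\frac{p}{\m}\lesssim1\,.
\label{key}
\end{equation}
This is the step that fails in the DGP model. It also explains the choice of
$\epsilon$. A larger $\epsilon$ would violate (\ref{key}) below $\m$, while a
smaller one would make $\chi$ strongly coupled below $\m$. From
(\ref{linmatch}), (\ref{decomp}) and (\ref{shifts}) we now see that, with
bounded coefficients, $h$ contains only type $4$; $H'$ and $n$ contain types
$4$ and $5$; $\partial\chi$ contains types $4$, $5$ and $\chi$; and
$\partial\theta$ contains types $4$ and $\theta$.

Consider next the vertices, written in terms of $h$, $H'$, $n$, $\partial\chi$
and $\partial\theta$. They are of four kinds.

(i) Vertices of the 4D Einstein term are of order $w_4$ and contain only $h$.

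(ii) Vertices of the khronon term are of order $w_\theta$ and contain only $h$
and $\partial\theta$.

(iii) Bulk vertices have two derivatives and an integral over $y$. The integral
converges at $y\sim1/E$, so they are of order $w_5$.\footnote{Two
$y$-derivatives acting on (\ref{dirichlet}) produce a term with $\delta(y-y')$,
which obeys the same counting. In loops it gives the usual power divergence in
the fifth momentum, which is cut off at $E$ like the other components. The
Faddeev--Popov action of the gauge conditions contains no large ratio of
scales. We may normalize it with the weight $w_5$, and each of its vertices has
two Faddeev--Popov lines.} The bulk action starts at second order in $H$. By
(\ref{Hprime}), each vertex therefore contains at least two factors of $H'$ or
$n$. It does not contain $\chi$.

(iv) Vertices of the $\chi$ term are of order $w_\chi$. Each contains at least
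two factors of $n$ or $\partial\chi$.

Comparing this list with (\ref{order}), we arrive at the property that controls
the expansion: {\it every vertex has at least two legs whose weights are not
parametrically smaller than its own}.

Split each propagator between its two ends, so that a leg of weight $w$ carries
the factor $w^{-1/2}$. The two distinguished legs compensate the weight of the
vertex. Each remaining leg gives at most $1/(\m E)$. Thus a vertex with $r$
legs is $\lesssim(\m E)^{2-r}$. For a connected graph,
\begin{equation}
\sum_{\rm vertices}(r-2)=N-2+2L\,.
\end{equation}
Each loop contributes $E^4$, and the canonical normalization of each external
line contributes $E$. The product is $E^{4L+N}(\m E)^{2-N-2L}$, which proves
(\ref{bound}). No cancellation between diagrams was needed. Matter couples only
to $h$, and its gravitational vertices are suppressed by $\mpl$ as in GR.

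The region $k\ll p$ is excluded by (\ref{window}). There the instantaneous
parts of the propagators grow, and one may wonder whether they hide large
fluctuations. For $m_c\le p\le\m$ and any $k$, Eqs.~(\ref{Qinv}) and
(\ref{Dbound}) give
\begin{equation}
|Q^{-1}_{YY}|\lesssim\frac1{p^2}\,,\qquad
|Q^{-1}_{\nu Y}|\lesssim\frac{1}{k^2(1+\beta)}\,,\qquad
|Q^{-1}_{\nu\nu}|\lesssim\frac{p^2}{k^4(1+\beta)}\,,
\end{equation}
and (\ref{diag}) gives $|\langle\Pi\bar\nu\rangle|\lesssim p/(\m^3k^2)$. The
metric $h$ depends on $\nu$ only through $z\nu$. The same is true of the
khronon, since $\theta=\tilde\sigma-(K_0+\frac12\dot h_{00})/p^2$. Using
(\ref{shifts}), we find that every two-point function of $h$, $H'$, $n$,
$\partial\chi$ and $\partial\theta$ is bounded by a constant times
\begin{equation}
\frac{1}{\m^2k^2}+\frac{p^2}{\mpl^2k^2(k^2+\mu^2)}\,.
\end{equation}
For example, the part of $\langle\pi\pi\rangle$ that comes from the last term
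of $\Pi$ is
$\lesssim\beta/(\mpl^2m_c^2)\sim1/(\mpl^2k^2)+1/\m^4$. The integral of the
bound over $m_c<p<E$ converges at $k=0$, and is
$\lesssim E^2/\m^2+E^3/(\mpl^2\mu)\lesssim E^2/\m^2$. Hence the mean square
fluctuations of all these fields are small below $\m$, with the nearly
homogeneous modes included.

Finally, let us return to the classical weak-field expansion, whose early
breakdown was the starting point of \cite{G}. Matter sources excite only lines
of type $4$. Let $h_1$ be the size of the linear field, and define
\begin{equation}
\delta^2\equiv\max\left(1,\frac{m_c}{\alpha E}\right).
\end{equation}
We solve the equations by iteration, with momenta in the range (\ref{window}).
A vertex together with its outgoing propagator contributes the ratio of their
weights. This ratio is $\lesssim1$, except when a vertex of kind (iii) or (iv)
emits a line of type $\theta$. In that case it is $\lesssim\delta^2$, but the
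vertex has at least two incoming lines of the other types. A vertex that emits
a line not of type $\theta$ has at least one such incoming line, unless it is
of kind (ii); in the latter case the ratio is $\alpha\le1/\delta$. By
induction, the terms of order $r$ are $\lesssim(h_1\delta)^r$ for type
$\theta$, and $\lesssim(h_1\delta)^r/\delta$ for the other types.

The expansion parameter is therefore $h_1\delta$, instead of $h_1E^2/m_c^2$ as
in the DGP model. When $E\ge m_c/\alpha$ it is the parameter of GR, and we can
say more. In a tree for $h$ that contains a vertex of kind (ii), (iii) or (iv),
take such a vertex closest to the root. Its outgoing line is of type $4$, so it
contributes a factor $\lesssim\alpha$. The other trees are those of GR, with
propagators corrected by $O(\alpha)$. Consequently, at every order,
\begin{equation}
h^{(r)}=h^{(r)}_{\rm GR}+O(\alpha\,h_1^r)\,,\qquad m_c/\alpha\le E\le\m\,.
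\end{equation}
As an estimate for a body of gravitational radius $r_g$ seen at a distance $d$,
take $h_1\sim r_g/d$ and $E\sim1/d$. Then $h_1\delta$ is small for all
$d\gg r_g$, provided that $\alpha\gtrsim m_cr_g$. For $\alpha=10^{-7}$ this
leaves no Vainshtein region around masses up to about $10^{15}M_\odot$.

\section{Conclusions}

We have seen that the two goals of constrained perturbation theory, a crossover
from 4D GR to 5D GR and weak coupling up to $\m$, can be reached in a local
nonlinear theory without ghosts. The bulk equations are those of the DGP model.
The Gauss equation is absorbed by the mismatch of the two lapses, and no longer
constrains the curvature seen by matter. The amplitude (\ref{amp}) has a
positive spectral density, and the bound (\ref{bound}) holds at every order.

The general arguments of \cite{DGP2,Dvali} are evaded because Lorentz
invariance is broken on the brane. As in other theories with a khronon
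\cite{BPS,BS}, there are instantaneous interactions, so causality holds with
respect to the preferred time and not to the light cone.

The results concern perturbation theory about flat space. The bound
(\ref{bound}) is a power-counting statement at generic momenta. For
$k\ll|\omega|$ I have bounded the fluctuations of the fields, but not the
individual higher diagrams. The vacuum energies are tuned to zero, as in the
DGP model, and here the potential for $n$ and the smallness of $\mu$ must be
tuned as well. Cosmological solutions, the stability of strongly curved
backgrounds and the completion of the theory above $\m$ remain open.

\end{document}
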